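# Structural Parameterizations of Treedepth: A Kernelization Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a set of vertices of a graph $G$ such that $G-X$ has treedepth at most $\eta$. We show that deciding whether $G$ has treedepth at most $t$ admits a kernel with $2^{O(\eta^2)}|X|^4$ vertices. In contrast, if $G-X$ is a disjoint union of paths, the problem is not fixed-parameter tractable in $|X|$ unless the Exponential Time Hypothesis (ETH) fails. In particular, under ETH, Treedepth has no kernel of any size when parameterized by a feedback vertex set. We obtain a complete classification. Assuming ETH and $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$, Treedepth parameterized by a modulator to a hereditary class has a polynomial kernel if and only if the class has bounded treedepth.

## 1 Introduction

Many problems that have no polynomial kernel in their natural parameter can still be preprocessed when the input is a few vertex deletions away from a simple graph. In this paper we determine which simple graphs serve this purpose for computing treedepth.

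In the Treedepth problem we are given a graph $G$ and an integer $t$. We ask for a rooted forest on $V(G)$, of depth at most $t$, in which every edge of $G$ joins a vertex to one of its ancestors. The problem is NP-hard [1, 18], solvable in linear time on trees [20], and fixed-parameter tractable in $t$ [19]. Kobayashi and Tamaki [16] gave a kernel whose number of vertices is cubic in the vertex cover number.

For two closely related problems, much smaller parameters are known to suffice. Vertex Cover has polynomial kernels for modulators to forests (Jansen and Bodlaender [14]), to pseudoforests (Fomin and Strømme [8]) and to bounded treedepth (Bougeret and Sau [5]). Bougeret, Jansen and Sau [4] classified all minor-closed classes. Treewidth parameterized by a feedback vertex set has a quartic kernel [2] and a single-exponential algorithm [17].

This raises the question of whether the vertex cover in [16] can be replaced by a feedback vertex set, or by a modulator to bounded treedepth. The study of the latter parameter on general graphs was proposed by Gajarský et al. [9]. To our knowledge both questions were open for Treedepth. For a class $\mathcal C$ of graphs we consider the following problem.

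> **Treedepth/$\mathcal C$-modulator (TD/$\mathcal C$)**
> **Input:** A graph $G$, a set $X\subseteq V(G)$ with $G-X\in\mathcal C$, and an integer $t$.
> **Parameter:** $k=|X|$.
> **Question:** Is the treedepth of $G$ at most $t$?

**Our results.** If $\mathcal C$ has treedepth at most $\eta$, then TD/$\mathcal C$ has a kernel with $2^{O(\eta^2)}k^4$ vertices (Theorem 1). The exponent does not depend on $\eta$. For Vertex Cover, by comparison, it must grow with $\eta$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ [15].

If $\mathcal C$ contains all *linear forests* (disjoint unions of paths), then under ETH there is no algorithm with running time $f(k)\,|V(G)|^{o(\sqrt k)}$ (Theorem 2). So Treedepth is not even fixed-parameter tractable in the feedback vertex number, although the algorithm of [19] solves it in time $2^{O(k^2)}|V(G)|^{O(k)}$. This bound rests on ETH, and we do not prove W[1]-hardness.

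Two short lower bounds, for cliques and for complete bipartite graphs (Theorem 3), complete the dichotomy for all hereditary classes (Theorem 4).

For the kernel, the modulator need not be supplied. As in [9], take a maximal family of disjoint paths on $2^\eta$ vertices. Their union is at most $2^\eta$ times larger than an optimal modulator, and deleting it leaves treedepth below $2^\eta$.

Our kernel carries over the method of Fomin and Strømme [8], which builds on the chunks and conflicts of [14]. Every obstruction to putting back a part of $G-X$ is witnessed by a *chunk* involving a constant number of modulator vertices. A chunk with many conflicts is recorded permanently by an edge or an *anchor* gadget, and the remaining chunks have few conflicts in total.

Decompositions in which each part sees a clique of the modulator go back to [2, 7]. Rules that add edges, delete modulator edges and delete subtrees were used by Giannopoulou et al. [12] in their uniform kernel for deletion to treedepth $\eta$. There the target depth is a constant, whereas here it grows with $k$. We handle this with an exchange argument (Lemma 4).

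Section 2 fixes notation. Section 3 gives the kernel, and Section 4 proves Lemma 4. Section 5 treats linear forests. Section 6 treats the dense classes and proves the dichotomy.

## 2 Preliminaries

**Graph theoretic notions.** Graphs are finite and simple. For $D\subseteq V(G)$, the set $N(D)$ consists of the vertices outside $D$ that have a neighbor in $D$. We call $D$ *adjacent* to the vertices of $N(D)$, and *connected* if $G[D]$ is connected. Two disjoint sets are *complete* to each other if all edges between them are present. A class is *hereditary* if it is closed under induced subgraphs.

In a rooted forest every vertex is its own ancestor, and the *depth* of a vertex is its number of ancestors. Two vertices are *comparable* if one is an ancestor of the other. A *chain* is a set of pairwise comparable vertices.

A *$t$-forest* of $G$ is a rooted forest on $V(G)$, with all depths at most $t$, in which adjacent vertices of $G$ are comparable. The treedepth $\mathrm{td}(G)$ is the least $t$ for which a $t$-forest exists, and $\mathrm{td}(D)$ means $\mathrm{td}(G[D])$. In a $t$-forest we put $\mathrm{room}(x)=t-\mathrm{depth}(x)$. The following facts are standard.

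**Observation 1.**

- (a) In a $t$-forest, every connected set contains a common ancestor of all its vertices. Hence, if $D$ is connected, adjacent to $x$ and contains no ancestor of $x$, then $D$ lies below $x$ and $\mathrm{td}(D)\le\mathrm{room}(x)$.
- (b) Deleting a set $D$ from a $t$-forest of $G$, and keeping the ancestor relation on the other vertices, gives a $t$-forest of $G-D$.
- (c) Suppose that in a $t$-forest of $G-D$ all vertices of $N(D)$ are ancestors of $x$, and $\mathrm{room}(x)\ge\mathrm{td}(D)$. Then we can *hang* an optimal forest of $G[D]$ below $x$ and obtain a $t$-forest of $G$.
- (d) A nonempty connected graph has treedepth at most $r$ if and only if it has a vertex whose deletion leaves only components of treedepth at most $r-1$.
- (e) A path on $m$ vertices has treedepth at most $r$ if and only if $m\le2^r-1$.

**Proposition 1 ([19]).** In time $2^{O(r^2)}|V(G)|^{O(1)}$ one can find an $r$-forest of $G$ or decide that none exists.

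**Kernels and reductions.**

**Definition 1 (Kernel).** A *kernel* is a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance whose size and parameter are at most $g(k)$, for a computable function $g$. It is *polynomial* if $g$ is a polynomial.

A decidable problem with a kernel is fixed-parameter tractable. A reduction rule is *safe* if it preserves the answer.

## 3 Kernelization

Let $(G,X,t)$ be an instance in which $F:=G-X$ has treedepth at most $\eta\ge1$. If $t\ge k+\eta$ the answer is yes, and if $t<\eta$ we apply Proposition 1. So assume $\eta\le t<k+\eta$.

Using Proposition 1 and Observation 1(d), we fix an $\eta$-forest $\Phi$ of $F$ in which the descendants of each vertex form a connected set.

**Definition 2 (Branch).** The *branch* with root $u$ is the set of descendants of $u$ in $\Phi$.

Two branches are nested or disjoint. For a branch $D$, the set $N_F(D)$ consists of proper ancestors of its root, so $|N_F(D)|\le\eta-1$.

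The neighbors of a branch in $X$ can prevent us from hanging it in two ways. Two of them may be incomparable, or one of them may have too little room. In either case at most two vertices of $X$ are involved.

**Definition 3 (Chunks and conflicts).** A *chunk* is either a pair $\{x,y\}$ of distinct nonadjacent vertices of $X$, or a pair $(x,j)$ with $x\in X$ and $1\le j\le\eta$.

- A branch *conflicts* with $\{x,y\}$ if it is adjacent to both $x$ and $y$.
- A branch conflicts with $(x,j)$ if it is adjacent to $x$ and has treedepth at least $j$.

For a chunk $\gamma$, let $\mathrm{Conf}(\gamma)$ be the number of inclusion-minimal branches that conflict with $\gamma$.

These minimal branches are pairwise disjoint. The next lemma shows that $t$ conflicts impose a constraint on every solution.

**Lemma 1.** Let $T$ be a $t$-forest of a graph, and let $D_1,\dots,D_t$ be disjoint connected sets, all adjacent to $x$.

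1. If they are all adjacent to $y$ too, then $x$ and $y$ are comparable in $T$.
2. If they all have treedepth at least $j$, then $\mathrm{room}(x)\ge j$.

*Proof.* The vertex $x$ has at most $t-1$ proper ancestors, so some $D_i$ contains none of them. In the first case, the connected set $D_i\cup\{x,y\}$ contains a common ancestor of $x$ and $y$, which must be $x$ or $y$. The second case is Observation 1(a). ∎

**Definition 4 (Anchor).** An *anchor of order $j$* at $x$ consists of $t$ new disjoint cliques of size $j$, each complete to $x$ and having no other neighbors.

### 3.1 Reduction Rules

We apply Reduction 1 exhaustively and then Reduction 2 once. After that we apply Reduction 3 exhaustively, and finally Reduction 4 exhaustively. None of them changes $X$ or $t$.

**Reduction 1.** If $\mathrm{Conf}(\{x,y\})\ge t$, add the edge $xy$.

**Reduction 2.** For each $x\in X$, let $\ell(x)$ be the largest $j$ with $\mathrm{Conf}((x,j))\ge t$, or $0$ if there is none. Add an anchor of order $\ell(x)$ at $x$.

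**Lemma 2.** Reductions 1 and 2 are safe.

*Proof.* Both rules produce a supergraph. Conversely, let $T$ be a $t$-forest of the old graph. By Lemma 1, the ends of a new edge are comparable in $T$, and $\mathrm{room}(x)\ge\ell(x)$ for every $x\in X$. So the anchors can be hung. ∎

The anchors are not counted as part of $F$ or $\Phi$, and later rules do not touch them. By Lemma 1, every $t$-forest of a graph containing the anchors satisfies

$$\mathrm{room}(x)\ge \ell(x)\qquad\text{for all }x\in X. \tag{1}$$

For every chunk $\gamma$ with $\mathrm{Conf}(\gamma)<t$, mark the roots of its minimal conflicting branches together with all their ancestors in $\Phi$. Let $Y$ be the set of marked vertices. Then

$$|Y|\le\eta\, t\,(k^2+\eta k). \tag{2}$$

The set $Y$ and the numbers $\ell(x)$ stay fixed from now on. A branch is *free* if its root is not in $Y$.

**Lemma 3.** If $D$ is a free branch, then $N(D)\cap X$ is a clique, and $\mathrm{td}(D)\le\ell(x)$ for every $x\in N(D)\cap X$.

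*Proof.* Otherwise $D$ conflicts with a chunk $\{x,y\}$, or with a chunk $(x,j)$ where $j>\ell(x)$. Either chunk has fewer than $t$ conflicts. Since $D$ contains a minimal conflicting branch, the root of $D$ is marked. ∎

**Definition 5 (Twins).** Free branches are *twins* if they have the same neighborhood in $F$, and their roots either have the same parent in $\Phi$ or are all roots of $\Phi$.

Distinct twins are disjoint and have no edges between them. The remaining rules need only $O(\eta)$ twins, rather than $t$ of them. This keeps the exponent independent of $\eta$. It relies on the following lemma, which is proved in Section 4.

**Lemma 4.** Let $T$ be a $t$-forest of $G$, and let $D_1,\dots,D_m$ be disjoint connected sets with $m\ge1$. Let $A\subseteq A'$ satisfy $|A|\le m$ and $A'\subseteq N(D_i)$ for all $i$. If $A'$ is not a chain in $T$, then $G-(D_1\cup\dots\cup D_m)$ has a $t$-forest $T'$ such that:

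1. $A$ is a chain in $T'$, and each of its vertices has room at least $m-|A|$;
2. if $x\in A'\setminus A$ is incomparable in $T$ with some vertex of $A'$, then $x$ lies below all of $A$ in $T'$.

**Reduction 3.** Let $D_1,\dots,D_\eta$ be distinct twins, all adjacent to $x\in X$, and let $A=N_F(D_1)$. Make $x$ complete to $A$, and delete all edges between $x$ and $D_1\cup\dots\cup D_\eta$.

Since $|A|<\eta$, the rule decreases the number of edges. It does not change $F$. A branch that meets $A$ contains $D_1$ and was therefore already adjacent to $x$. So no branch gains a neighbor in $X$, and Lemma 3 remains true.

**Lemma 5.** Reduction 3 is safe.

*Proof.* Let $G'$ be the new graph, and let $G^+$ be $G$ with $x$ made complete to $A$. Both $G$ and $G'$ are subgraphs of $G^+$. It suffices to turn a $t$-forest of either graph into a $t$-forest of $G^+$. Put $K_i=N_G(D_i)\cap X$. By Lemma 3, this is a clique containing $x$.

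Let $T$ be a $t$-forest of $G$. If $x$ is comparable with every vertex of $A$, then $T$ is a $t$-forest of $G^+$. Otherwise apply Lemma 4 with $A'=A\cup\{x\}$. In the resulting forest $x$ lies below all of $A$, so it is a $t$-forest of $G^+-\bigcup_iD_i$. Every vertex of $K_i$ is comparable with $x$. Hence $N(D_i)=A\cup K_i$ is a chain whose lowest vertex belongs to $K_i$. By (1) and Lemma 3, this vertex has room at least $\mathrm{td}(D_i)$. We hang each $D_i$ below the lowest vertex of $K_i$.

Now let $T$ be a $t$-forest of $G'$. The vertex $x$ is comparable with every vertex of $A\cup K_i$. Let $R_i$ be the set of vertices of $D_i$ that are incomparable with $x$.

Consider a neighbor $y\ne x$ of $R_i$ in $G^+$. It lies in $A\cup K_i\cup(D_i\setminus R_i)$, so it is comparable with $x$. It is also comparable with a vertex of $R_i$, so it cannot lie below $x$. Thus $y$ is an ancestor of $x$.

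Deleting all the sets $R_i$ from $T$ gives a $t$-forest of $G^+-\bigcup_iR_i$. Since $\mathrm{td}(R_i)\le\mathrm{td}(D_i)\le\ell(x)$, we can hang each $R_i$ below $x$ by (1). ∎

**Reduction 4.** Let $D_0,D_1,\dots,D_{2\eta}$ be distinct twins with no neighbors in $X$, where $D_0$ has the smallest treedepth among them. Delete $D_0$.

Since $D_1$ has the same neighborhood as $D_0$, every remaining branch stays connected and keeps its neighborhood.

**Lemma 6.** Reduction 4 is safe.

*Proof.* Let $T$ be a $t$-forest of $G-D_0$, and let $A=N(D_0)$. If $A=\emptyset$, we add a forest of $D_0$ alongside $T$, using $\mathrm{td}(D_0)\le\eta\le t$.

If $A$ is not a chain, apply Lemma 4 to $D_1,\dots,D_{2\eta}$ with $A'=A$. Afterwards $A$ is a chain whose lowest vertex has room at least $\eta$. We hang all $2\eta+1$ twins there.

Otherwise, let $a$ be the lowest vertex of $A$. If some $D_i$ with $i\ge1$ contains no ancestor of $a$, then $\mathrm{room}(a)\ge\mathrm{td}(D_i)\ge\mathrm{td}(D_0)$, and we hang $D_0$ below $a$. If each of them contains an ancestor of $a$, we delete them all. This leaves $\mathrm{room}(a)\ge2\eta$, and we hang all the twins below $a$. ∎

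### 3.2 Bound on size of reduced instances

**Theorem 1.** Let $\mathcal C$ be a hereditary class of graphs of treedepth at most $\eta$. Then TD/$\mathcal C$ has a kernel with $2^{O(\eta^2)}k^4$ vertices.

*Proof.* Add to $\Phi$ an auxiliary parent of all its roots. The free branches at the children of any one vertex fall into at most $2^\eta$ classes of twins.

After Reduction 3 is exhausted, let $Y_x$ be the set of roots of free branches adjacent to $x\in X$. Every vertex has at most $c=\eta2^\eta$ children in $Y_x$. The parent of a vertex of $Y_x$ lies in $Y\cup Y_x$ or is the auxiliary root. Therefore

$$|Y_x|\le(|Y|+1)(c+c^2+\dots+c^\eta).$$

By (2) and $t<k+\eta$, the set $Y^*=Y\cup\bigcup_xY_x$ has $2^{O(\eta^2)}k^4$ vertices.

A branch with its root outside $Y^*$ is free and has no neighbor in $X$. After Reduction 4 is exhausted, every vertex thus has at most $2c$ children outside $Y^*$. Hence $F$ has $2^{O(\eta^2)}(|Y^*|+1)$ vertices. The anchors contribute at most $\eta tk$ more.

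By Proposition 1, all rules run in polynomial time. To obtain an instance of TD/$\mathcal C$, we output the reduced graph with its whole vertex set as the modulator. ∎

## 4 Proof of Lemma 4

The idea is to take the positions that the sets $D_i$ occupy high in the forest and give them to $A$.

*Proof (of Lemma 4).* Among the incomparable pairs in $A'$, choose a pair $a,a'$ whose set $S$ of common ancestors is smallest. Each $D_i\cup\{a,a'\}$ is connected, so each $D_i$ meets $S$. In particular, $S$ is a nonempty path from a root of $T$ down to some vertex $w$.

Every vertex of $A'$ lies in $S$ or below $w$. Indeed, any other vertex would be incomparable with $a$ and would have fewer than $|S|$ common ancestors with $a$.

Take the vertices of $A\setminus S$ out of $T$. Reinsert them as a path directly below $w$ and above all other proper descendants of $w$. A moved vertex was comparable only with vertices of $S$ and descendants of $w$, and it is now comparable with all of these. So adjacent vertices of $G$ remain comparable. Now delete $D_1,\dots,D_m$ and call the result $T'$.

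Only proper descendants of $w$ can have gained ancestors. Each gained at most $|A|$ and lost at least $m$, so $T'$ is a $t$-forest.

The set $A$ lies on the path formed by the moved vertices and what remains of $S$. This path starts at a root and has at most $t-m+|A|$ vertices, which proves the first claim.

The vertices of $S$ are comparable in $T$ with all of $A'$. So a vertex $x$ as in the second claim lies below $w$, and it ends up below all of $A$. ∎

## 5 No kernel for linear forest modulators

We reduce from 3-Coloring. The construction treats the length of a path as a binary number, a viewpoint familiar from the ranking of trees [20]. A single path can then pass many bits between two parts of a small modulator.

**Proposition 2 ([13], see [6]).** Under ETH there is $\delta>0$ such that 3-Coloring on $n$-vertex graphs of maximum degree four cannot be solved in time $O(2^{\delta n})$.

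**Definition 6 (Ballast, leg, star).** Let $J$ be a clique.

- A *ballast of order $r$* for $J$ is a path on $2^r-1$ vertices that is complete to $J$.
- A *leg of length $a\ge0$* at $J$ is a path on $a$ vertices whose first vertex is complete to $J$.
- A *star* consists of a clique, its *center*, together with legs at that clique.

**Lemma 7.** Let $P$ be a ballast of order $r$ for a clique $Z$. In a $t$-forest, the lowest vertex $z$ of $Z$ has at most $t-r-|Z|$ ancestors outside $Z\cup P$.

*Proof.* By Observation 1(e), $P$ contains a chain of $r$ vertices. Each of them is comparable with $z$. Together with all ancestors of $z$, which include $Z$, they form a chain. A chain has at most $t$ vertices. ∎

We refer to the integers $0,\dots,h-1$ as *ranks*.

**Lemma 8.** Consider a star whose center has $q$ vertices, and let $h\ge q$.

1. Suppose the leg lengths are sums of pairwise disjoint subsets of $\{2^q,\dots,2^{h-1}\}$. Then the star has treedepth at most $h$.
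2. Suppose the star has treedepth at most $h$. Then some of the ranks can be assigned, each to the center or to one leg, so that the following holds. Whenever fewer than $q$ ranks $j\ge y$ are assigned to the center, every leg $L$ satisfies
$$|L|\le 2^y-1+\sum\{2^j: j\ge y,\ j\text{ is assigned to }L\}. \tag{3}$$

*Proof.* For the first part, go through $j=h-1,\dots,q$. If $2^j$ belongs to a leg, delete the vertex of that leg which cuts off its last $2^j-1$ vertices. These form a path of treedepth $j$. In the end only the center is left, and it has treedepth $q$.

For the second part, go through $j=h-1,h-2,\dots$. At rank $j$ the current component has treedepth at most $j+1$. Delete a vertex as in Observation 1(d), and assign $j$ to the center or leg containing that vertex. Continue with the component that contains the rest of the center. Stop at the rank $\rho$ at which the last center vertex is deleted.

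A deletion at rank $j$ shortens a leg by at most $2^j$, and in the end each leg has at most $2^\rho-1$ vertices left. If fewer than $q$ ranks $j\ge y$ go to the center, then $\rho<y$. The ranks strictly between $\rho$ and $y$ contribute at most $2^y-2^{\rho+1}$, which gives (3). ∎

**Preparing the input.** Let $\Gamma$ have $n$ vertices and maximum degree four, and let $s$ be a positive multiple of $5$. Color $\Gamma$ greedily with five colors and split each color class into $s/5$ parts. This partitions $V(\Gamma)$ into independent sets $V_1,\dots,V_s$, each of size at most $\nu=\lceil5n/s\rceil$.

Put $d=8\nu$. Each part meets at most $4\nu$ edges. We can therefore greedily give each edge $e$ a *window* $\omega(e)\in\{0,\dots,d-1\}$ so that two edges with the same window never meet the same part. A window has at most $s/2$ edges. So we can partition $E(\Gamma)$ into sets $E_1,\dots,E_s$, each containing at most one edge of each window. Put

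$$q=s+1,\qquad h=q+3d,\qquad H=h+4+3d,\qquad b=3s^2,\qquad t=2b+1+H.$$

The ranks of window $i$ are $q+3i$, $q+3i+1$ and $q+3i+2$. The last of these is its *top rank*. Define weights

$$w(e)=2^{\,q+3\omega(e)+2}\ \text{ for an edge } e,\qquad w(v)=\sum_{e\ni v}w(e)\ \text{ for a vertex } v.$$

The edges at a vertex have distinct windows, so all weights are below $2^h$.

**Construction.** We create a *left block* for each $V_i$ and a *right block* for each $E_j$. The *items* of a block are the elements of its set, padded with dummy items of weight $0$ to a list $z_0,\dots,z_{d-1}$. An edge *activates*, in its window, the right block containing it and the two left blocks containing its ends. Each block is activated by at most one edge per window.

A block consists of the following.

- A *hub*, which is a clique on four vertices, with a ballast of order $h$.
- Three *junctions*, one for each color $c\in\{1,2,3\}$. Each is a clique on $q$ vertices that is complete to the hub.
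- For each item $z_i$ and each junction, a *choice leg* of length $2^{r_i}+w(z_i)$, where $r_i=h+4+3i$.
- For each window $i$ and each junction, *guard legs* of lengths $2^{q+3i}$ and $2^{q+3i+1}$. If the block is not activated in window $i$, each junction also gets a guard leg of length $2^{q+3i+2}$.

For each left block $V_i$, right block $E_j$ and color $c$ we add a *wire*. This is a path on

$$1+\sum\{w(e): e\in E_j\text{ has an end in }V_i\}$$

vertices. Its first vertex is complete to the junction of color $c$ in $V_i$, and its last vertex is complete to the junction of color $c$ in $E_j$. There are $b$ wires, and each junction is attached to $s<q$ of them.

Finally, add cliques $Z$ and $Z'$ of size $b+1$, with ballasts $P$ and $P'$ of order $H$. Make $Z$ complete to all junctions of left blocks, and $Z'$ complete to all junctions of right blocks.

Call the resulting graph $G$, and let $X$ be the union of $Z$, $Z'$, the hubs and the junctions. Then $G-X$ is a linear forest, $|X|=O(s^2)$, and $|V(G)|\le2^{O(s+n/s)}$.

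To *cut* a wire is to delete one of its vertices. This leaves a leg at each of its two junctions. We call these legs *remnants* and count them as part of the corresponding blocks.

**Lemma 9.** We have $\mathrm{td}(G)\le t$ if and only if every wire can be cut once so that all blocks have treedepth at most $H$.

*Proof.* Given such cuts, delete the $b$ cut vertices. This separates $Z$ from $Z'$. Delete each of these cliques in its own component. What remains are the blocks and the paths $P$ and $P'$, all of treedepth at most $H$.

Conversely, take a $t$-forest, and let $z$ and $z'$ be the lowest vertices of $Z$ and $Z'$. By Lemma 7, $z$ has at most $b$ ancestors outside $Z\cup P$, and $z'$ has at most $b$ ancestors outside $Z'\cup P'$. Let $S$ be the set of common ancestors of $z$ and $z'$ outside $Z\cup P\cup Z'\cup P'$, so $|S|\le b$. Since $|Z|=|Z'|>b$, the vertices $z$ and $z'$ are incomparable.

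Each junction has more vertices than wires. So the wires extend through junction vertices to $b$ internally disjoint paths from $z$ to $z'$, and these paths can be chosen to avoid any one prescribed junction vertex. Each of the paths contains a vertex of $S$. It follows that $S$ consists of exactly one vertex from each wire. We cut the wires at these vertices.

Now $z$ has depth at least $2b+1$ and has no ancestors outside $Z\cup P\cup S$. Every left block is connected and adjacent to $z$. By Observation 1(a), it has treedepth at most $H$. The right blocks are symmetric. ∎

Fix the cuts, and let $\chi$ assign a color to each item of a block. The *$\chi$-star* of color $c$ has the junction of color $c$ as its center. Its legs are the guard legs, the remnants, and one *item leg* of length $w(z)$ for each item $z$ with $\chi(z)=c$.

**Lemma 10.** A block has treedepth at most $H$ if and only if, for some $\chi$, its three $\chi$-stars have treedepth at most $h$.

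*Proof.* Note that $H=r_{d-1}+3$, that $r_i=r_{i-1}+3$, and that $r_0=h+4$.

Given $\chi$, process the items $z_{d-1},\dots,z_0$ in this order. For $z_i$, first delete the first vertices of its two choice legs at colors other than $\chi(z_i)$. Each deletion cuts off a path of treedepth at most $r_i+1$. Then delete the vertex of the third leg that cuts off $2^{r_i}-1$ vertices, which leaves a leg of length $w(z_i)$. After the last item, delete the hub. What remains are the ballast and the three stars. This gives an $H$-forest.

Conversely, repeatedly delete a vertex as in Observation 1(d), and continue with the component that contains the remaining hub and junction vertices. Suppose that the current component has treedepth at most $r_i+3$, and that all deletions so far were in choice legs of items $z_{i'}$ with $i'>i$. This holds initially with $i=d-1$.

Three further deletions cannot exhaust the hub or a junction. So the remaining hub and junction vertices still lie in one component, which has treedepth at most $r_i$. Each choice leg of $z_i$ has treedepth greater than $r_i$. Hence there is exactly one deletion in each of these three legs. The last deletion cuts off at most $2^{r_i}-1$ vertices, so at least $w(z_i)$ vertices of that leg stay attached. Let $\chi(z_i)$ be the color of that leg, and proceed to $z_{i-1}$.

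In the end we have a graph of treedepth at most $h+4$ that contains the hub, its ballast and the three $\chi$-stars. Take an $(h+4)$-forest of it. The lowest hub vertex has room at most $h$, and by Lemma 7 it has no ancestor in a star. Observation 1(a) completes the proof. ∎

**Lemma 11.** The graph $\Gamma$ is 3-colorable if and only if $\mathrm{td}(G)\le t$.

*Proof.* ($\Rightarrow$) Let $\chi$ be a proper coloring. Give each edge the color missing at its ends, and color the dummy items arbitrarily.

Consider an edge $e=uv$ and a color $c$. The three junctions of color $c$ in the blocks activated by $e$ are joined in a row by two wires, each of which has $w(e)$ as a summand. Exactly one of $u,e,v$ has color $c$, and its item leg uses the summand $w(e)$ at its own junction. In each of the two wires, give the summand $w(e)$ to the end farther from that junction. Then each of the three junctions receives $w(e)$ exactly once.

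Cut each wire so that each remnant has as its length the sum of the summands given to its end. At every junction, the leg lengths are now sums of disjoint subsets of $\{2^q,\dots,2^{h-1}\}$. Lemmas 8(1), 10 and 9 give $\mathrm{td}(G)\le t$.

($\Leftarrow$) By Lemmas 9 and 10, there are cuts and a coloring $\chi$ of all items such that every $\chi$-star has treedepth at most $h$. In each star, assign ranks as in Lemma 8(2).

A *demand* is a guard leg, an item leg, or the pair of remnants of one wire. Its *length* is its number of vertices. It *occurs* in window $i$ if its length has a binary digit $1$ at a rank of that window. A *slot* of window $i$ is a pair consisting of a junction and one of the three ranks of the window.

In each window, the number of occurring demands equals the number of slots. Indeed, every junction has two guard legs occurring there, and a third if its block is not activated. Each edge of the window activates nine junctions and gives rise to nine further demands, namely three item legs and six wires.

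We prove the following by downward induction on $i$.

> The slots of window $i$ are assigned bijectively to the demands occurring in it, and each such demand other than a guard leg receives a top rank.

Put $y=q+3i$. By induction, no rank above window $i$ is assigned to a center. Since $q>3$, inequality (3) applies with this $y$ in every star. Consider a demand occurring in window $i$.

- If it is a guard leg, it has no slot in a higher window, and its length is at least $2^y$.
- Otherwise, its slots in higher windows account exactly for its binary digits in those windows, and at least $2^{y+2}$ of its length remains. It consists of at most two legs.

In both cases (3) forces the demand to receive a slot of window $i$. By the count above, it receives exactly one, and the assignment is a bijection. If a demand of the second kind received a rank at most $y+1$, then (3) would give $2^{y+2}\le2^{y+1}+2(2^y-1)$, which is false. This completes the induction.

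Suppose now that $\chi(u)=\chi(v)=c$ for an edge $e=uv$. The item legs of $u$ and $v$ take the top rank of window $\omega(e)$ at the junctions of color $c$ in their left blocks. The two wires of color $c$ from these blocks to the right block of $e$ both occur in this window. So both must take the top rank at the same junction of that right block, a contradiction. Thus $\chi$ is a proper coloring of $\Gamma$. ∎

**Theorem 2.** Let $\mathcal C$ contain all linear forests. Unless ETH fails, TD/$\mathcal C$ cannot be solved in time $f(k)\,|V(G)|^{o(\sqrt k)}$ for any function $f$.

*Proof.* Apply such an algorithm to the instance constructed above, where $k=O(s^2)$ and $|V(G)|\le2^{O(s+n/s)}$. For each fixed $s$, Lemma 11 then decides 3-colorability in time $O(2^{\varepsilon(s)n})$, where $\varepsilon(s)\to0$ as $s\to\infty$. For large $s$ this contradicts Proposition 2. ∎

**Corollary 1.** Unless ETH fails, Treedepth parameterized by the size of a given feedback vertex set is not fixed-parameter tractable, and it has no kernel.

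## 6 No polynomial kernel for clique and biclique modulators

**Proposition 3 (Cross-composition [3]).** Let $L$ be NP-hard and let $Q$ be a parameterized problem. Suppose that a polynomial-time algorithm takes $M$ instances of $L$, each of size at most $n$ and all equivalent under a polynomial equivalence relation, and outputs one instance of $Q$. Suppose that its parameter is $(n+\log M)^{O(1)}$, and that it is a yes-instance exactly when some input is. Then $Q$ has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

Given a partition of the vertices of a graph into sides $A$ and $B$, an *$r$-hole* consists of $r$ vertices of $A$ and $r$ vertices of $B$ with no edges between the two sets. Deciding whether a bipartite graph has an $r$-hole is NP-complete. It is Balanced Complete Bipartite Subgraph [11] in the bipartite complement. The next lemma underlies the known NP-hardness proofs for treedepth [1, 18].

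**Lemma 12.** If $V(G)$ is partitioned into nonempty cliques $A$ and $B$, and $r\ge1$, then $\mathrm{td}(G)\le|V(G)|-r$ if and only if $G$ has an $r$-hole.

*Proof.* Given an $r$-hole, put all other vertices on a path. Hang the two halves of the hole below it, as two separate paths.

Conversely, take a $(|V(G)|-r)$-forest, and let $a$ and $b$ be the lowest vertices of $A$ and $B$. At least $r$ vertices are not ancestors of $b$. They all lie in $A$, so they are ancestors of $a$. Likewise, at least $r$ vertices of $B$ are ancestors of $b$ but not of $a$. No vertex of the first set is comparable with a vertex of the second, so there are no edges between them. ∎

**Theorem 3.** Let $\mathcal C$ contain all complete graphs or all complete bipartite graphs. Then TD/$\mathcal C$ has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

*Proof.* Take bipartite instances of the hole problem with sides $(A_i,B_i)$, all with the same $n=|B_i|$ and the same $r$, where $1\le r\le n$. By duplication, assume they are indexed by the strings $i\in\{0,1\}^m$ with $m\ge1$. Identify all the sets $B_i$ with one set $B_0$, and put $p=m(n+1)$.

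Side $B$ consists of $B_0$ and a group $B_{j,\beta}$ of $n+1$ vertices for each $1\le j\le m$ and $\beta\in\{0,1\}$. Side $A$ consists of all the sets $A_i$ and $p$ *padding* vertices with no neighbors in $B$. Keep the input edges, and make $A_i$ complete to $B_{j,\beta}$ whenever $i_j\ne\beta$. Turn $A$ and $B$ into cliques, and call the graph $G$. Put $X=B$ and $t=|V(G)|-(r+p)$. Then $|X|=n+2p$.

An $r$-hole in instance $i$ extends to an $(r+p)$-hole of $G$ by adding the padding vertices and the groups $B_{j,i_j}$.

Conversely, an $(r+p)$-hole of $G$ has at least $r$ non-padding vertices in $A$. If they came from two different instances, at most $n+(m-1)(n+1)<p$ vertices of $B$ would be nonadjacent to all of them. So they come from one instance. The hole then contains at most $p$ group vertices, and hence at least $r$ vertices of $B_0$. This gives an $r$-hole in that instance. Lemma 12 and Proposition 3 prove the claim for complete graphs.

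For complete bipartite graphs, choose a padding vertex $a^*$. Delete all edges inside $A$, and replace $a^*$ by $t$ pairwise nonadjacent copies, each complete to $A\setminus\{a^*\}$. In the resulting graph $G'$, deleting $X$ leaves a complete bipartite graph.

By Lemma 1, any two vertices of $A\setminus\{a^*\}$ are comparable in every $t$-forest of $G'$. So $\mathrm{td}(G')\le t$ implies $\mathrm{td}(G)\le t$. Conversely, if $\mathrm{td}(G)\le t$, then by the above $G$ has an $(r+p)$-hole containing $a^*$. In the forest of Lemma 12 we can make $a^*$ a leaf. Adding its copies as siblings gives a $t$-forest of $G'$. ∎

**Proposition 4 ([10], with Ramsey's theorem).** For every $r$ there is $m$ such that every graph containing a path on $m$ vertices has a path on $r$ vertices, $K_r$ or $K_{r,r}$ as an induced subgraph.

**Theorem 4.** Assume ETH and $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. For a hereditary class $\mathcal C$, the problem TD/$\mathcal C$ has a polynomial kernel if and only if $\mathcal C$ has bounded treedepth.

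*Proof.* Bounded treedepth is covered by Theorem 1. Otherwise, depth-first search forests show that the graphs of $\mathcal C$ contain arbitrarily long paths. By Proposition 4 and heredity, $\mathcal C$ contains all paths, all complete graphs or all complete bipartite graphs. In the first case it contains all linear forests, since these are induced subgraphs of paths, and Theorem 2 applies. In the other two cases Theorem 3 applies. ∎

If $\mathcal C$ is closed under subgraphs, as every minor-closed class is, then unbounded treedepth always leads to the first case. For such classes ETH alone gives the dichotomy: TD/$\mathcal C$ either has a kernel with $O(k^4)$ vertices or is not fixed-parameter tractable.
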